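# Causal Dissipative Hydrodynamics without Breakdown: Smooth shock waves of any strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a relaxation equation of Israel–Stewart type for the bulk pressure which is causal, symmetric hyperbolic and entropy producing in 3+1 dimensions. In plane flow, every smooth initial state, however large, stays smooth for all time. Shocks of every strength have smooth profiles, and this property together with causality fixes the principal part of the equation at positive bulk pressure. For the massless gas, the profiles are spectrally stable to plane perturbations up to an energy density ratio of 60.

## 1. Introduction

Viscosity is expected to spread a shock into a smooth layer. In the theory of Müller, Israel and Stewart [1], the standard framework for heavy ion collisions, the viscous stress needs a finite time to respond, and this expectation can fail.

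Mota, Denicol, Koide and Kodama [2] turned the pseudo-viscosity of von Neumann and Richtmyer [3] into a relaxation equation, $\tau_R\,d\Pi/d\tau+\Pi=-\zeta\,\partial_\mu u^\mu$. They imposed $\tau_R>3\zeta/2(\varepsilon+p)$ for causality and simulated a Mach shock in a massless gas.

Causality far from equilibrium is now understood [4], and Gavassino has given bulk viscous models which are causal at every state [5]. The results on regularity are mostly negative. Steady profiles cease to exist when the shock outruns the fastest characteristic [6,7,8], so that only theories with signals at the speed of light can resolve all shocks [9]. Smooth Israel–Stewart flows can also break down in finite time [10,11]. Outside the relaxation framework, there are second order hyperbolic models with profiles for strong shocks [12,13]. The global results we know for such models concern small data [14] or self-similar solutions [15].

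In this work we give a single relaxation law for which strong shocks are resolved (Theorem 1) and no smooth plane flow ever breaks down (Theorem 2, the main result). To our knowledge, this is the first global regularity theorem for unrestricted data in a theory of Israel–Stewart type. We also prove spectral stability well beyond the weak shocks covered by the general theory [16]. The range includes shocks for which the law of [2] has no smooth profile.

Section 2 introduces the law. Section 3 treats the structure, formation and stability of shocks, and the ideal limit. Section 4 discusses the scope of the results.

## 2. Luminal Approach to the Bulk Viscosity

We use the signature $(+,-,-,-)$ and write $D=u^\mu\partial_\mu$, $\theta=\partial_\mu u^\mu$. The conservation laws are
$$\partial_\mu T^{\mu\nu}=0,\qquad T^{\mu\nu}=(\varepsilon+P)u^\mu u^\nu-Pg^{\mu\nu},\qquad P=p(\varepsilon)+\Pi. \tag{1}$$
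The equation of state is any smooth function on $\varepsilon>0$ with
$$p(0^+)=0,\qquad p(\infty)=\infty,\qquad c^2:=p'>0,\qquad \sup c^2<1 .$$
The state space is $|P|<\varepsilon$, the strict dominant energy condition.

Consider first a general relaxation law
$$D\Pi+K(\varepsilon,\Pi)\,\theta=-F(\varepsilon,\Pi),\qquad \Pi F>0\ \text{ for }\ \Pi\ne0. \tag{2}$$
Since $D\varepsilon=-(\varepsilon+P)\theta$, it can be written
$$DP=c_f^2\,D\varepsilon-F,\qquad c_f^2=c^2+\frac{K}{\varepsilon+P}. \tag{3}$$
Thus $c_f$ is the speed of wave fronts, and causality requires $c_f\le1$ [4].

We take $c_f=1$ at every state. To specify $F$, put
$$h=\tfrac12(\varepsilon+P)>0,\qquad b=\tfrac12(\varepsilon-P)>0 .$$
The equilibrium states form a curve $h=H(b)$, $0<b<\infty$. Its slope $H'=(1+c^2)/(1-c^2)$ is bounded and larger than one, and $b\le H\le Cb$. Given a smooth relaxation time $\tau_R(\varepsilon)>0$, define
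$$\delta=\ln\frac{h}{H(b)},\qquad m(b)=\frac{(1-c^2)\sqrt{H}}{\tau_R},$$
where $m$ is evaluated at the equilibrium state with the given $b$. Our law is
$$\boxed{\,D\Pi+(1-c^2)(\varepsilon+p+\Pi)\,\theta=-m(b)\sqrt h\;\delta\,} \tag{4}$$
or equivalently $2Db=m\sqrt h\,\delta$.

Relaxing a linearly degenerate pressure towards the true one is the idea of Suliciu [17], and the description of relativistic bulk viscosity by an internal variable follows [5,18]. The logarithm in (4) is the choice that makes Theorem 2 work.

At fixed $b$, the function $\Pi=h-b-p(h+b)$ increases with $h$. Hence $\delta$ has the sign of $\Pi$, and $\Pi=(1-c^2)H\delta+O(\delta^2)$. Near equilibrium, (4) is therefore the Israel–Stewart equation
$$\tau_RD\Pi+\Pi=-\zeta\theta-(1-c^2)\tau_R\Pi\theta+O(\Pi^2),\qquad \zeta=(1-c^2)(\varepsilon+p)\tau_R .$$
For $p=\varepsilon/3$ this gives $\tau_R=3\zeta/2(\varepsilon+p)$, the limiting value in [2].

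**Causality.** Equations (1) and (4) read
$$\frac{DP}{2h}+\theta=-\frac{m\delta}{2\sqrt h},\qquad 2h\,Du^\mu=(g^{\mu\nu}-u^\mu u^\nu)\partial_\nu P,\qquad Db=\frac{m\sqrt h\,\delta}{2}.$$
The principal part is symmetric. For variations $(\hat P,\hat u,\hat b)$ with $u\cdot\hat u=0$ and $|\hat u|^2=-\hat u\cdot\hat u$, its quadratic current is
$$E^\mu=\Big(\frac{\hat P^2}{2h}+2h|\hat u|^2+\hat b^2\Big)u^\mu+2\hat P\hat u^\mu .$$
For a nonzero variation this vector is future directed and causal, because $2|\hat P||\hat u|\le\hat P^2/2h+2h|\hat u|^2$. So the system is symmetric hyperbolic in every Lorentz frame, and hence causal, on the whole state space.

**Second law.** Let $s_0(b)$ be the equilibrium entropy density, so that $d\ln s_0=d\varepsilon/(\varepsilon+p)=(1+H')\,db/2H$. Put $s=s_0\sqrt{h/H}$. From $Dh+2h\theta=-Db$ we obtain
$$\partial_\mu(su^\mu)=s\Big(\frac1{2H}-\frac1{2h}\Big)Db=\frac{sm}{4\sqrt h}\,\delta\,(e^\delta-1)\ge0. \tag{5}$$

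## 3. Shock wave

From now on the flow is plane. The fields depend on $(t,x)$ and $u=(\cosh y,\sinh y,0,0)$. We write $v=\tanh y$ and $\gamma=\cosh y$.

### Steady profiles

In a steady flow with $v>0$, the fluxes $J=T^{01}$ and $M=T^{11}$ are constant. The state then lies on the Rayleigh curve
$$v=\frac{J}{\varepsilon+M},\qquad P=M-Jv,\qquad \frac{dP}{d\varepsilon}=v^2. \tag{6}$$
A compressive shock is a pair of equilibrium states $\varepsilon_1<\varepsilon_2$ on this curve. It is *admissible* if $\Pi>0$ between them, which is the Oleinik–Liu condition. A profile is a $C^1$ steady solution which tends to state 1 as $x\to-\infty$ and to state 2 as $x\to+\infty$.

For $p=\varepsilon/3$, one has $\Pi=J(v_1-v)(v-v_2)/v$, so all compressive shocks are admissible. With $R=\varepsilon_2/\varepsilon_1$,
$$v_1v_2=\frac13,\qquad v_1^2=\frac{3R+1}{3(R+3)},\qquad 1-\frac{M^2}{J^2}=\frac{4R}{(R+3)(3R+1)}. \tag{7}$$

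**Theorem 1.** *Under (4), every admissible shock has a smooth profile, unique up to translation, along which $\varepsilon$ increases and $v$ decreases. Conversely, suppose that a law (2) has $c_f^2\le1$ on the state space and gives a profile for every admissible shock. Then $K=(1-c^2)(\varepsilon+P)$ at all states with $\Pi>0$.*

*Proof.* By (3) and (6), the steady equations reduce to
$$(c_f^2-v^2)\,\gamma v\,\varepsilon_x=F, \tag{8}$$
as in [6,8]. Between the end states, $h>0$ and $b$ increases with $\varepsilon$, so the curve stays in the state space. For (4), equation (8) becomes $\varepsilon_x=\gamma F/v$. The right side is smooth on $[\varepsilon_1,\varepsilon_2]$, positive inside and zero at the ends. This proves the first statement.

For the converse, take a state with $p(\varepsilon_0)<P_0<\varepsilon_0$ and any velocity $v_0\in(P_0/\varepsilon_0,1)$. The fluxes satisfy
$$J-M=\frac{\varepsilon_0v_0-P_0}{1+v_0}>0 .$$
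On the curve (6), $v=1$ is reached at $\varepsilon=J-M$, where $P=-\varepsilon<p$. For large $\varepsilon$ we have $P<M<p$. The zeros of $\Pi$ nearest to $\varepsilon_0$ on either side therefore form an admissible shock.

At the first point where its profile reaches $\varepsilon_0$, we have $\varepsilon_x\ge0$ and $F>0$. Then (8) gives $c_f^2>v_0^2$ at the state $(\varepsilon_0,P_0)$. Letting $v_0\to1$ gives $c_f=1$. ∎

Saturating the causality bound at equilibrium alone is not enough. The law of [2] has $K=\zeta/\tau_R\le8\varepsilon/9$, so that on the curve (6)
$$c_f^2\le\frac13+\frac89\,\frac{1-vM/J}{1-v^2}.$$
If $R\ge50$, then (7) gives $M/J>0.9874$ and $v_2<0.95<v_1$. At $v=0.95$ we find $c_f^2<0.9<v^2$. Hence that law has no profile for $R\ge50$, for any $\zeta$ and $\tau_R$ allowed by its bound.

### No breakdown in finite time

**Theorem 2.** *Suppose that $\tau_R(\varepsilon)\ge\tau_0(1+\varepsilon)^{-n}$ for some $\tau_0>0$ and $0\le n<1/2$. Let $\varepsilon,\Pi,v$ be any $C^\infty$ functions of $x\in\mathbb R$ with $|P|<\varepsilon$ and $|v|<1$. Then (1), (4) have a unique $C^\infty$ solution with these data for all $t\ge0$. It satisfies $|P|<\varepsilon$ and $|v|<1$ everywhere.*

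There is no restriction on the size of the data or their gradients, and $\tau_0$ may be arbitrarily small. The hypothesis covers constant $\tau_R$, and also the massless gas with constant $\zeta/s$, for which $n=1/4$. We use it in the form
$$m(b)\le C\sqrt b\,(1+b)^n. \tag{9}$$

We first reduce the equations to four transport equations. Put
$$\alpha=\sqrt h\,e^{y},\qquad \beta=\sqrt h\,e^{-y},\qquad \partial_\pm=\partial_t\pm\partial_x,\qquad \mathcal V=\alpha\partial_++\beta\partial_-=2\sqrt h\,D .$$
Then $T^{00},T^{11}=\frac12(\alpha^2+\beta^2)\pm b$ and $T^{01}=\frac12(\alpha^2-\beta^2)$. The system becomes
$$\partial_+\alpha^2+\partial_-b=0,\qquad \partial_-\beta^2+\partial_+b=0,\qquad \mathcal Vb=m\alpha\beta\,\delta. \tag{10}$$
Define
$$\Theta=\int_1^b\frac{db'}{m(b')},\qquad \delta_+=\frac{\partial_-\Theta}{\alpha},\qquad \delta_-=\frac{\partial_+\Theta}{\beta},\qquad S=\tfrac12\ln H,\qquad Y=y-\tfrac12(\delta_+-\delta_-).$$
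The last equation of (10) says that $\delta_++\delta_-=\delta$. Hence
$$\ln\alpha=S+Y+\delta_+,\qquad \ln\beta=S-Y+\delta_-, \tag{11}$$
and the first two equations of (10) become
$$\partial_+\alpha=-\frac m2\delta_+=\frac m2(S+Y-\ln\alpha),\qquad \partial_-\beta=-\frac m2\delta_-=\frac m2(S-Y-\ln\beta). \tag{12}$$
Using (11) and (12), we compute $\partial_+\partial_-\Theta$ in both orders:
$$\begin{aligned}
\partial_+(\alpha\delta_+)&=-\tfrac m2\delta_+(1+\delta_+)-\tfrac m2H'e^\delta\delta_--\alpha\,\partial_+Y,\\
\partial_-(\beta\delta_-)&=-\tfrac m2\delta_-(1+\delta_-)-\tfrac m2H'e^\delta\delta_++\beta\,\partial_-Y .
\end{aligned}$$
Equating them gives
$$\mathcal VY=mk\,(y-Y),\qquad k=H'e^\delta-1-\delta>0. \tag{13}$$
Although $Y$ contains a gradient of $b$, no further derivative appears on the right. It is a relativistic counterpart of the effective velocity of Bresch and Desjardins, which Haspot used for maximum principle estimates in the Navier–Stokes equations [19].

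*Proof of Theorem 2.* By causality, a solution in a backward light triangle is determined by the data on its base. It therefore suffices to treat periodic data. A symmetric hyperbolic system then has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, either the state leaves every compact subset of the state space or its first derivatives are unbounded [20, Ch. 2]. We assume $T<\infty$ and exclude both cases. Constants $C$ may depend on $T$ and on the data.

*Step 1: lower bound for $b$.* Along a flow line, $d/dt=\mathcal V/(\alpha+\beta)$. Since $\alpha+\beta\ge2\sqrt h$ and $\delta e^{\delta/2}\ge-2/e$, we have $db/dt\ge-m\sqrt H/e$. By (9), this is at least $-Cb$ when $b\le1$. Thus $b\ge1/C$ and $S\ge-C$.

*Step 2: $b$ is bounded by a power of $\max|Y|$.* Let $L_0\ge1$ bound the initial values of $|Y|$, $|\ln\alpha|$ and $|\ln\beta|$. Set
$$L(t)=\max\Big\{L_0,\ \max_{[0,t]\times\mathbb R}|Y|\Big\},\qquad \Sigma(t)=\max_{[0,t]\times\mathbb R}|S| .$$
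The second equation of (10) is $\partial_t(\beta^2+b)+\partial_x(b-\beta^2)=0$. Integration over the backward triangle with apex $(t,x)$ gives
$$2\int_0^t\beta^2(t',x-t+t')\,dt'+2\int_0^t b(t',x+t-t')\,dt'=\int_{x-t}^{x+t}(\beta^2+b)(0,x')\,dx'\le C .$$
Along the right-moving side of the triangle, Step 1 gives
$$\partial_+\Theta=\beta(\ln\beta-S+Y)\le CL(t)\,(1+\beta^2).$$
Hence $\Theta\le CL$. By (9), $\Theta\ge(b^{1/2-n}-1)/C$ for $b\ge1$. Together with Step 1 and $H\le Cb$, this yields
$$e^{\Sigma}\le CL^{1/(1-2n)}. \tag{14}$$

*Step 3: bound for $Y$.* By (12), $\ln\alpha$ and $\ln\beta$ relax towards $S\pm Y$ along light rays. Therefore
$$|\ln\alpha|,\ |\ln\beta|\le L+\Sigma. \tag{15}$$
Consider a point at time $t$ where $Y=L(t)$. If $y\le Y$ there, (13) gives $dY/dt\le0$ along the flow line. If $y>Y$, then $\ln\alpha-\ln\beta>2L$, and (15) forces
$$|\ln\alpha-L|\le\Sigma,\qquad |\ln\beta+L|\le\Sigma .$$
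It follows that $y-Y\le\Sigma$, $|\delta|\le4\Sigma$ and $k\le Ce^{4\Sigma}$. Also $m\le Ce^{2\Sigma}$ by (9). Thus
$$\frac{dY}{dt}=\frac{mk(y-Y)}{\alpha+\beta}\le Ce^{8\Sigma-L}\le CL^{8/(1-2n)}e^{-L}.$$
Choose $L_1>L_0$ so that the last expression is less than one for all $L\ge L_1$. The case $Y=-L(t)$ follows by the reflection $x\to-x$.

Suppose that $L(t)$ reaches $L_1+t$. At the first such time, $|Y|=L(t)$ at some point, and $d|Y|/dt\ge1$ along the flow line through it. This is a contradiction, so $L<L_1+T$. By (14) and (15), $\alpha$, $\beta$ and $b$ remain in a compact subset of $(0,\infty)$.

*Step 4: derivatives.* By (11), $\delta_\pm$ are now bounded. So are $\partial_\pm b$, $\partial_+\alpha$, $\partial_-\beta$ and $\mathcal VY$. For the two remaining derivatives, set
$$G_+=\partial_-\alpha+\frac{m\alpha Y}{2\beta},\qquad G_-=\partial_+\beta-\frac{m\beta Y}{2\alpha}.$$
Apply $\partial_-$ to the first equation of (12), and use $\partial_-Y=-(\alpha/\beta)\partial_+Y+O(1)$. The derivatives of $Y$ cancel in $\partial_+G_+$, which leaves
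$$\partial_+G_+=-\frac{m}{2\alpha}\,\partial_-\alpha-\frac{m\alpha Y}{2\beta^2}\,\partial_+\beta+O(1).$$
This equation and its reflection give $|\partial_\pm G_\pm|\le C(1+|G_+|+|G_-|)$. Gronwall's inequality bounds $G_\pm$, and hence all first derivatives. Therefore $T=\infty$. ∎

### Stability of the profiles

**Theorem 3.** *Let $p=\varepsilon/3$, let $\tau_R$ be any smooth positive function, and let $1<R\le60$. The linearization of (10) about the profile has no $L^2$ eigenfunction with eigenvalue $\lambda\ne0$, $\operatorname{Re}\lambda\ge0$.*

*Proof.* We use a weighted estimate for integrated perturbations, in the manner of [21].

Here $H=2b$. Along the profile, $\alpha^2=b+M+J$ and $\beta^2=b+M-J$. A rescaling of the energy density changes only the function $m$, so we may take $\alpha^2-\beta^2=1$. Then
$$\frac1h=4v\gamma^2,\qquad b_x=\frac{mh\delta}{\alpha-\beta}>0,\qquad \delta_\pm=\frac\delta2\Big(1\mp\frac1v\Big).$$

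*The eigenvalue equations.* Write the perturbation of $(\alpha^2,\beta^2,b)$ as
$$e^{\lambda t}\big[-\xi b_x\,(1,1,1)+2\lambda\,(\psi_+,-\psi_-,0)\big].$$
We linearize the two conservation laws in (10), and the relaxation law in the form $\partial_-\Theta/\alpha+\partial_+\Theta/\beta=\ln(\alpha\beta/H)$. This gives
$$\partial_x\psi_\pm=\mp\lambda\psi_\pm+\xi b_x,\qquad \delta\Big(\xi_x+\frac{\lambda\xi}{v}\Big)=\lambda\Big[\frac{1+\delta_-}{\beta^2}\psi_--\frac{1+\delta_+}{\alpha^2}\psi_+\Big].$$
The terms containing $\lambda$ become diagonal if $\xi$ is replaced by
$$Z=-\frac{h\delta}{v}\Big[\xi-\frac{1+\delta_-}{2\beta^2\delta_-}\psi_--\frac{1+\delta_+}{2\alpha^2\delta_+}\psi_+\Big].$$
Let a dot act as $2h\,d/db$ on functions of the profile, and by $\dot\psi_\pm=2h\xi$, $\dot\xi=0$ on the perturbation, with the product rule. Then
$$\partial_x\psi_\pm=\mp\lambda\psi_\pm+\frac{b_x}{2h}\dot\psi_\pm,\qquad \partial_xZ=-\frac\lambda vZ+\frac{b_x}{2h}\dot Z. \tag{16}$$
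On the profile, with $k=2e^\delta-1-\delta$,
$$\dot\alpha=\beta,\quad \dot\beta=\alpha,\quad \dot v=-2v,\quad \dot\delta=4v^2\gamma^2-2(k+\delta),\quad \dot k=(k+\delta)\dot\delta .$$
Introduce
$$X=\frac{\alpha+\beta}{2}\Big(\frac{\psi_-}{\beta}-\frac{\psi_+}{\alpha}\Big),\qquad W=\psi_+-\psi_-,\qquad N=h\xi-\frac{\alpha\psi_-}{2\beta}-\frac{\beta\psi_+}{2\alpha}.$$
Then $Z=X-\delta N/v$, and the rules above give
$$\dot X=\frac Nh,\qquad \dot W=0,\qquad \dot N=\frac{2X+W}{2h},\qquad \dot Z=\frac{2kN}{v}-2\gamma^2\delta\,(2X+W).$$

*A monotone quantity.* Consider
$$Q=|X|^2-\gamma^2|W|^2-\frac{2v^2\gamma^2}{k}|Z|^2=\frac{\alpha+\beta}{4h}\Big(\frac{|\psi_-|^2}{\beta}-\frac{|\psi_+|^2}{\alpha}\Big)-\frac{2v^2\gamma^2}{k}|Z|^2 .$$
By (16) and the second expression, $\partial_xQ\ge(b_x/2h)\dot Q$ when $\operatorname{Re}\lambda\ge0$. Put $\rho=\delta/k$. Differentiating the first expression and completing squares gives
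$$\frac{\dot Q}{4v^2\gamma^2}=2\delta\Big|\frac Nv+\gamma^2\rho Z\Big|^2+\gamma^2|W+\rho Z|^2+\frac{\gamma^2}{k}\big[4+4\delta+\rho(2-\delta)-\Phi\big]|Z|^2, \tag{17}$$
where
$$\Phi=2\delta^2\rho\,\gamma^2+\frac{(1+\rho)(2e^\delta+1)}{\gamma^2}.$$

An $L^2$ eigenfunction solves an ordinary differential system with bounded coefficients, so it tends to zero at both infinities. Since $\delta/b_x$ is bounded, $Q$ tends to zero as well. If the bracket in (17) is positive, $Q$ is nondecreasing and therefore vanishes identically. Then (17) gives $N=W=Z=0$, and the perturbation is zero.

*Positivity of the bracket.* By (7), for $R\le60$,
$$4e^{2\delta}=\frac{(b+M)^2-J^2}{b^2}\le\frac{J^2}{J^2-M^2}<47.6 .$$
Hence $e^\delta<3.45$ and $0<\delta<5/4$.

Since $\beta^2<b$, we have $e^{2y}=h/\beta^2>2e^\delta$. Since $\alpha^2/2b$ decreases along the profile, we also have
$$e^{2y+\delta}=\frac{\alpha^2}{2b}\le e^{2y_1}<4\gamma_1^2-2=\frac{3R+5}{2}\le92.5 .$$
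From $4\gamma^2=e^{2y}+2+e^{-2y}$ we conclude that
$$\tfrac12(e^\delta+1)<\gamma^2<25.5\,e^{-\delta}.$$
At fixed $\delta$, the function $\Phi$ is convex in $\gamma^2$, so it suffices to check these two endpoints. We use $k\ge1+\delta+\delta^2$, which gives $\rho\le1/3$, and
$$ke^\delta\ge1+2\delta+\tfrac52\delta^2+2\delta^3+\delta^4\ge\tfrac{17}{2}\delta^2 .$$
At the lower endpoint,
$$\Phi<2\delta+4(1+\rho)\le4+4\delta+\rho(2-\delta),$$
where the last step uses $2+\delta\le2k$. At the upper endpoint,
$$\Phi<\frac{51\,\delta^3}{ke^\delta}+\frac32\le6\delta+\frac32<4+4\delta .$$
The bracket is positive in both cases. ∎

### The ideal limit

A pseudo-viscosity should reproduce ideal shocks when it is removed. The bounds in Theorem 2 depend on $\tau_R$, so the following statement takes a uniform bound as a hypothesis.

**Proposition 4.** *Let $p=\varepsilon/3$ and replace $\tau_R$ by $\ell\tau_R$, with $\ell\to0$. Consider smooth solutions on $[0,T]$ with a fixed period in $x$. Suppose that $(\ln h,\ln b,y)$ are uniformly bounded, and that $\ell\,\partial_xb$ is uniformly bounded at $t=0$. Then a subsequence converges almost everywhere to a weak solution of the relativistic Euler equations with $\partial_\mu(s_0u^\mu)\ge0$.*

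*Proof.* The function $Y$ is uniformly bounded initially, and it stays so by (13). Hence $\delta_\pm$ are uniformly bounded. Integration of (5) gives $\|\delta\|^2\le C\ell$ in the space-time $L^2$ norm.

With $a=e^{S+Y}$, equations (10)–(13) give
$$\partial_+(\alpha a)+\partial_-(\beta a-b)=ma\big[\tfrac12\delta^2+\delta_+(k-e^{\delta_+})\big].$$
Since $k=1+O(\delta)$, the bracket is at most $C\delta^2-\delta_+^2/C$. Integration yields $\|\delta_\pm\|=O(\ell^{1/2})$. Therefore $\partial_\pm b$, $\partial_+\alpha$ and $\partial_-\beta$ are $O(\ell^{-1/2})$ in $L^2$.

Now $y=\ln\alpha-S-\delta/2=S-\ln\beta+\delta/2$. So a translation of length $O(\ell)$ along either null direction, and hence along any direction, changes $U=(b,y)$ by $O(\ell^{1/2})$ in $L^2_{\rm loc}$. Let $\tilde U$ be the mollification of $U$ on the scale $\ell$, and put $r^{\mu\nu}=T^{\mu\nu}_{\rm ideal}(\tilde U)-T^{\mu\nu}$. Locally,
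$$\|\tilde U-U\|+\|r\|=O(\ell^{1/2}),\qquad \|\partial\tilde U\|=O(\ell^{-1/2}).$$

Every smooth entropy current of the Euler equations satisfies $d\eta^\mu=\Lambda_\nu\,dT^{\mu\nu}_{\rm ideal}$ for some smooth $\Lambda_\nu(U)$. Thus
$$\partial_\mu\eta^\mu(\tilde U)=\partial_\mu\big(\Lambda_\nu(\tilde U)\, r^{\mu\nu}\big)-r^{\mu\nu}\partial_\mu\Lambda_\nu(\tilde U) .$$
The first term tends to zero in $H^{-1}_{\rm loc}$, the second is bounded in $L^1_{\rm loc}$, and their sum is bounded in $W^{-1,\infty}$. By Murat's lemma, the sum is precompact in $H^{-1}_{\rm loc}$.

DiPerna's theorem [22] states that a bounded sequence with this property has an almost everywhere convergent subsequence, for a strictly hyperbolic, genuinely nonlinear pair of conservation laws with global Riemann invariants. The massless gas is such a system, with invariants $y\pm\frac{\sqrt3}{4}\ln\varepsilon$. Since $\delta\to0$ in $L^2$, equations (1) and the inequality (5) pass to the limit. ∎

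## 4. Discussion and Perspectives

Subshocks and gradient blow-up in plane flow can be avoided within the relaxation framework, with no field other than $\Pi$. Resolving every shock causally forces the relaxation time to the limiting value of [2] and fixes the coefficient of $\Pi\theta$. The logarithmic force then gives equation (13), which keeps every smooth plane flow smooth, free of vacuum and slower than light. Because $\zeta/\tau_R$ is fixed, the law is best suited to use as a pseudo-viscosity, where $\zeta$ sets the width of the shock layer.

Causality and the second law hold without symmetry. The results of Section 3 concern plane longitudinal flow of a barotropic fluid without shear viscosity. An oblique plane front is a Lorentz boost of a profile of Theorem 1, so at a given strength its inclination does not depend on $\tau_R$. The curved, transient Mach cone simulated in [2] is not covered.

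Theorem 3 supplies the spectral condition used in the nonlinear theory of Mascia and Zumbrun [23], but we claim only the spectral statement. The bound $R\le60$ comes from our estimate and is not known to be a threshold. Stability at larger $R$, stability against transverse perturbations, and the uniform bound assumed in Proposition 4 remain open.
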